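\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.15in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem*{org}{Organization}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\bK}{\mathbb{K}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\ish}{I^\sharp}
\newcommand{\ina}{I^\natural}
\newcommand{\wK}{\widetilde{K}}
\newcommand{\ep}{\epsilon}
\newcommand{\rk}{\operatorname{rank}}
\newcommand{\im}{\operatorname{im}}
\newcommand{\lk}{\operatorname{lk}}
\newcommand{\supp}{\operatorname{supp}}

\title{Singular instanton homology of dual knots in arbitrary Dehn fillings}
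\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove a dimension formula for the singular instanton homology of the dual knot $\wK_r$ in a Dehn filling $X(r)$ of any $3$-manifold $X$ with torus boundary. For each field $\bK$ there is a finitely supported function $m$ on the set of slopes such that
\[
\dim\ish(X(r),\wK_r;\bK)=2\dim\ish(X(r);\bK)=2\sum_\sigma m(\sigma)\Delta(r,\sigma)\quad\text{whenever }m(r)=0,
\]
and $m(r)$ bounds the error at the other slopes. This extends the formulas of Baldwin--Sivek, Li--Ye and Ye for knots in $S^3$. For such a knot we also settle the slope $\nu^\sharp_\bK(K)$ left open by Ye: the dimension is $2r_\bK(K)$ if this slope is even and $2r_\bK(K)+2$ if it is odd. We compute the dimension of the reduced theory at all rational slopes over every field. As an application, the instanton L-space slopes of a rational homology solid torus form an interval.
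\end{abstract}
\maketitle

\section{Introduction}

Kronheimer--Mrowka \cite{KM11} associated to a knot $K$ in a closed connected oriented $3$-manifold $Y$ the unreduced and reduced singular instanton homologies $\ish(Y,K,\omega)$ and $\ina(Y,K,\omega)$. Here $\omega$ is a closed $1$-submanifold disjoint from $K$, called the bundle set. The unreduced theory of the empty knot is the framed instanton homology $\ish(Y,\omega)$.

This paper concerns the way these groups vary under Dehn surgery. For $K\subset S^3$, write $\wK_{p/q}\subset S^3_{p/q}(K)$ for the dual knot. Baldwin--Sivek \cite{BS21,BS22} found the dimension of $\ish(S^3_{p/q}(K))$ over $\C$, and Li--Ye \cite{LY25} found it over all fields; see also Ghosh--Miller Eismeier \cite{GME} for $\F_2$. Ye \cite{Ye} then treated dual knots by means of Bhat's exact triangle \cite{Bhat}. We summarize these results as follows.

\begin{theorem}[{\cite[Theorem 1.1]{LY25}, \cite[Theorem 1.3]{Ye}}]\label{thm: known}
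Suppose $K\subset S^3$ is a knot and $\bK$ is a field. There are integers $M=\nu^\sharp_\bK(K)$ and $R=r_\bK(K)$ such that, for coprime $p,q$ with $q\ge1$ and $p/q\ne M$,
\[
\dim\ish(S^3_{p/q}(K),\wK_{p/q};\bK)=2\dim\ish(S^3_{p/q}(K);\bK)=2qR+2|p-qM|.
\]
The dimension of $\ish(S^3_M(K),\wK_M;\bK)$ is either $2R$ or $2R+2$, and it is $2R$ for $\bK=\F_2$.
\end{theorem}

Our main theorem removes the restriction to $S^3$. Let $X$ be a compact connected oriented $3$-manifold whose boundary is a torus. A \emph{slope} is a primitive class in $H_1(\partial X;\Z)$ up to sign, viewed as a rational point of $\R P^1$. We write $\Delta(r,\sigma)=|r\cdot\sigma|$, we write $X(r)$ for the Dehn filling along $r$, and we write $\wK_r\subset X(r)$ for the core of the filling torus.

\begin{theorem}\label{thm: main}
Suppose $X$ is as above, $\omega\subset\operatorname{int}X$ is a bundle set, and $\bK$ is a field. There is a unique finitely supported function $m$ from the set of slopes to $\Z_{\ge0}$ for which the seminorm
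\[
\|r\|=\sum_\sigma m(\sigma)\Delta(r,\sigma)
\]
has the following properties.
\begin{enumerate}
\item For every slope $r$ we have
\begin{align*}
\dim\ish(X(r),\omega;\bK)&=\|r\|+2e_0(r),\\
\dim\ish(X(r),\omega\cup\wK_r;\bK)&=\|r\|+2e_1(r),\\
\dim\ish(X(r),\wK_r,\omega;\bK)&=2\|r\|+2e_\sharp(r),
\end{align*}
where $e_0(r),e_1(r),e_\sharp(r)$ are nonnegative integers with
\[
e_0(r)+e_1(r)+e_\sharp(r)\le m(r).
\]
\item For $r\notin\supp m$, the number $\dim\ina(X(r),\wK_r,\omega;\bK)-\|r\|$ depends only on the component of $\R P^1\setminus\supp m$ that contains $r$.
\end{enumerate}
\end{theorem}

In the second line of (1) the dual knot is part of the bundle set, and in the third it is the singular locus. No assumption is made on the homology of $X$. If $X$ is the exterior of a knot in $Y$ with meridian $\mu$, then $\|\mu\|\le\dim\ish(Y,\omega;\bK)$. So at most $\dim\ish(Y,\omega;\bK)$ slopes other than $\mu$ lie in $\supp m$.

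For general $X$ we only bound the error terms on $\supp m$. For knots in $S^3$ we obtain exact formulas at every rational slope.

\begin{theorem}\label{thm: S3}
Suppose $K\subset S^3$ is a knot, $\omega\subset S^3\setminus K$ is a bundle set, and $\bK$ is a field. Let $M$ and $R$ be as in Theorem \ref{thm: known}, and let $p,q$ be coprime with $q\ge1$. Then
\begin{equation}\label{eq: unreduced}
\dim\ish(S^3_{p/q}(K),\wK_{p/q},\omega;\bK)=
\begin{cases}
2R+2&\text{if $p/q=M$ and $M$ is odd},\\
2qR+2|p-qM|&\text{otherwise}.
\end{cases}
\end{equation}
Moreover, there are integers $R'$ and $\tau$, depending only on $K$ and $\bK$, such that $|M-2\tau|\le1$ and
\begin{equation}\label{eq: reduced}
\dim\ina(S^3_{p/q}(K),\wK_{p/q},\omega;\bK)=(q-1)R+R'+|p-qM|+
\begin{cases}
M-2\tau&\text{if }p/q>M,\\
|M-2\tau|&\text{if }p/q=M,\\
2\tau-M&\text{if }p/q<M.
\end{cases}
\end{equation}
\end{theorem}

\begin{remark}
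In \cite[Remark 1.4]{Ye} it was expected that, over $\C$, the value $2R+2$ occurs for $T_{2,3}$ and the value $2R$ occurs for $T_{2,5}$. A nontrivial knot of genus $g$ with a positive instanton L-space surgery has $M=R=2g-1$ over $\C$ \cite{BS21}. Hence \eqref{eq: unreduced} gives $2R+2=4g$ for all such knots. This confirms the first expectation and corrects the second: $\dim\ish(S^3_3(T_{2,5}),\wK_3;\C)=8$.
\end{remark}

\begin{remark}
At an integer slope $n$, the right side of \eqref{eq: reduced} is $R'+|n-2\tau|$. Over $\C$ this case is due to Ghosh--Li--Wong \cite[\S5.3]{GLW}, and $\tau$ is the instanton tau invariant. Whether it extends to rational slopes was left open in \cite[Remark 1.5]{Ye}. Over $\F_2$, formula \eqref{eq: reduced} is contained in \cite[Theorem 1.3]{Ye}, with $R'=R$ and $2\tau=M$.
\end{remark}

\begin{remark}
Over $\C$ there are mapping cone descriptions, in terms of sutured instanton homology, of $\ish$ of surgeries on null-homologous knots \cite{LY22} and of $\ish(Y,K)$ \cite{BLY}. Extracting dimensions from them requires knowledge of the maps in the cones. The shape of Theorem \ref{thm: main} is suggested by the immersed curves of Hanselman--Rasmussen--Watson \cite{HRW} in Heegaard Floer theory, where $m(\sigma)$ would count the segments of slope $\sigma$ in a curve pulled tight. We use neither sutured theory nor immersed curves.

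As in \cite{BS21,LY25}, we study surgery triangles through the spheres contained in composite cobordisms. Those papers rely on $\dim\ish(S^3)=1$. In its place we organize the fillings at distance one from a fixed slope into a graded module over a polynomial ring in two variables, and then carry out a descent in the Farey tree.
\end{remark}

A rational homology sphere $Y$ is an \emph{instanton L-space over $\bK$} if $\dim\ish(Y;\bK)=|H_1(Y;\Z)|$. The following application is an instanton counterpart of the interval property of Rasmussen--Rasmussen \cite{RR}.

\begin{corollary}\label{cor: interval}
Suppose $b_1(X)=1$, and suppose $X(r_1)$ and $X(r_2)$ are instanton L-spaces over $\bK$ for two distinct slopes. Let $r$ be a slope in the open arc between $r_1$ and $r_2$ that misses the rational longitude. Then $X(r)$ is an instanton L-space over $\bK$, and
\[
\dim\ish(X(r),\wK_r;\bK)=2|H_1(X(r);\Z)|.
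\]
If $\bK=\F_2$, then also $\dim\ina(X(r),\wK_r;\F_2)=|H_1(X(r);\Z)|$.
\end{corollary}

\begin{org}
In \S\ref{sec: homology} we recall the exact triangles and establish the relations among their maps. Theorem \ref{thm: main} is proved in \S\ref{sec: formula} and Theorem \ref{thm: S3} in \S\ref{sec: S3}. In \S\ref{sec: L-spaces} we prove Corollary \ref{cor: interval}.
\end{org}

\section{Instanton knot homology and surgery cobordisms}\label{sec: homology}

We fix the field $\bK$ and drop it from the notation. Extending scalars does not change dimensions, so we assume that $\bK$ is algebraically closed. Cobordism maps are considered up to sign.

The group $\ina(Y,L,\omega)$ is defined by adding to the based link $L$ a small meridian at the basepoint, the \emph{earring}, and adding to $\omega$ a short arc from $L$ to the earring. For a small based unknot $U$ we have
\[
\ish(Y,\omega)=\ina(Y,U,\omega),\qquad \ish(Y,K,\omega)=\ina(Y,K\sqcup U,\omega).
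\]
We use the following facts, for which see \cite[\S4]{KM11} and \cite[\S2]{Ye}.
\begin{enumerate}
\item[(F1)] The groups are finite dimensional and relatively $\Z/4$-graded, and cobordism maps are homogeneous. Reversing the orientation of $Y$ gives the dual space.
\item[(F2)] If two bundle sets on a cobordism have the same boundary and their sum vanishes in homology mod $2$, then they give the same map up to sign. A surface in $Y$ with boundary $\omega_1\cup\omega_2$ induces an isomorphism between the groups with bundle sets $\omega_1$ and $\omega_2$.
\item[(F3)] Adding a parallel copy of $K$ to $\omega$ does not change $\ish(Y,K,\omega)$ or $\ina(Y,K,\omega)$ up to isomorphism. For $\ish$ this is the flip symmetry. For $\ina$ it follows by sliding the endpoint of the short arc once around $K$.
\end{enumerate}

Fix $X$ and $\omega$. We use primitive vectors in $H_1(\partial X;\Z)$ to name slopes, with the convention $\mu\cdot\lambda=-1$ for the meridian and longitude of a framed knot. Let $L\subset\operatorname{int}X\setminus\omega$ be a based knot. For $\ep\in\F_2$ put
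\[
V^\ep(r)=\ina(X(r),L,\omega\cup\ep\wK_r).
\]
Unless another choice is specified, $L=U$, so that $V^\ep(r)=\ish(X(r),\omega\cup\ep\wK_r)$. For this choice we set
\[
d^\ep(r)=\dim V^\ep(r),\qquad D(r)=d^0(r)+d^1(r).
\]
We also set
\[
s(r)=\dim\ish(X(r),\wK_r,\omega),\qquad h(r)=\dim\ina(X(r),\wK_r,\omega).
\]

For $u\cdot v=1$, let $W(u,v)\colon X(u)\to X(v)$ be the trace of the surgery on $\wK_u$ with framing $v$. It is the union of $X\times I$ and a $4$-ball. The ball contains the core disk $C_u$, bounded by $\wK_u$, and the cocore disk $C_v$, bounded by $\wK_v$, and these meet transversely once. The singular surface $L\times I$ and the bundle set $(\omega\times I)\cup\ep C_u\cup\ep'C_v$ define a map
\[
\phi^{\ep\ep'}(u,v)\colon V^\ep(u)\longrightarrow V^{\ep'}(v).
\]
By (F2), any bundle set with the same boundary that agrees with $\omega\times I$ outside the ball gives the same map up to sign.

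\begin{lemma}[{Floer \cite{Floer}; see \cite[Theorem 2.1 and \S7]{Scaduto}}]\label{lem: Floer}
Suppose $u\cdot v=1$ and $\ep+\ep'+\ep''=1$. For any $L$, the maps $\phi$ form an exact triangle
\[
V^\ep(u)\longrightarrow V^{\ep'}(v)\longrightarrow V^{\ep''}(v-u)\longrightarrow V^\ep(-u)=V^\ep(u).
\]
\end{lemma}

The usual statement has $(\ep,\ep',\ep'')=(1,0,0)$. The other cases follow by adding to $\omega$ a curve parallel to $\partial X$. The surgeries take place away from $L$, so the triangle passes to $\ina$ through the excision isomorphism of \cite[\S5.4]{KM11}. That isomorphism commutes with the maps of such cobordisms \cite[\S2]{Ye}.

The next lemma collects standard consequences of embedded spheres; compare \cite{BS21,LY25}.

\begin{lemma}\label{lem: spheres}
Suppose $u\cdot v=v\cdot w=1$, so that $u+w=kv$ for an integer $k$. Put
\[
\Phi^{\ep\ep'\ep''}=\phi^{\ep'\ep''}(v,w)\circ\phi^{\ep\ep'}(u,v).
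\]
\begin{enumerate}
\item If $k=1$ and $\ep+\ep'+\ep''=0$, then $\Phi^{\ep\ep'\ep''}=\pm\phi^{\ep\ep''}(u,w)$.
\item If $k=2$ and $\ep\ne\ep''$, then $\Phi^{\ep0\ep''}=\pm\Phi^{\ep1\ep''}$.
\item If $k=-1$ and $L=U$, then $\Phi^{\ep\ep'\ep''}=0$.
\end{enumerate}
\end{lemma}

\begin{proof}
The second handle is attached along a meridian of the first attaching circle with framing $-k$. Thus the two copies of $C_v$ form a sphere $S$ with $S\cdot S=-k$, disjoint from $X\times I$. The composite bundle set is
\[
\nu=(\omega\times I)\cup\ep C_u\cup\ep'S\cup\ep''C_w,
\]
and $\nu\cdot S=\ep+k\ep'+\ep''$ mod $2$.

In case (1), the composite is $W(u,w)\#\overline{\C P}{}^2$. Since $\nu\cdot S$ is even, we can move $\nu$ off the second summand by a homology supported away from $X\times I$. The claim is then the blow-up formula for the trivial bundle on $\overline{\C P}{}^2$. As for closed manifolds \cite[\S9.3]{DK}, after stretching the neck only the trivial connection on that summand contributes, and it is unobstructed.

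In case (2), the Dehn twist about $S$ is a diffeomorphism supported near $S$. It takes the class of $\nu$ to that of $\nu+(\nu\cdot S)S=\nu+S$. The claim follows from diffeomorphism invariance and (F2).

In case (3), the composite has a $\C P^2$ summand, so its map factors through that of $(X(u)\times I)\#\C P^2$ with some bundle set. The K\"unneth isomorphism for $\ish$ is natural for split cobordisms \cite[\S7.7]{Scaduto}. Hence the latter map is the tensor product of the identity with the endomorphism of $\ish(S^3)=\bK$ induced by a twice-punctured $\C P^2$. For either bundle, this endomorphism has degree $-\frac32(\chi+\sigma)=-3$ mod $2$, so it vanishes.
\end{proof}

We will apply these lemmas to the neighbors of a fixed slope $r$. Choose $t$ with $r\cdot t=1$, and put
\[
t_n=t-nr,\qquad V_n^\ep=V^\ep(t_n),\qquad F_n^{\delta\ep}=\phi^{\delta\ep}(r,t_n),\qquad G_n^{\ep\delta}=\phi^{\ep\delta}(t_n,-r).
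\]
Let $a\colon V_n^\ep\to V_{n+1}^\ep$ and $b\colon V_n^\ep\to V_{n+1}^{\ep+1}$ denote the maps $\phi(t_n,t_{n+1})$. For any $L$, Lemma \ref{lem: Floer} gives exact triangles
\begin{equation}\label{eq: fan}
\begin{gathered}
V^1(r)\xrightarrow{F_n^{1\ep}}V_n^\ep\xrightarrow{\ a\ }V_{n+1}^\ep\xrightarrow{G_{n+1}^{\ep1}}V^1(r),\\
V^0(r)\xrightarrow{F_n^{0\ep}}V_n^\ep\xrightarrow{\ b\ }V_{n+1}^{\ep+1}\xrightarrow{G_{n+1}^{\ep+1,0}}V^0(r).
\end{gathered}
\end{equation}
Lemma \ref{lem: spheres}(1) and (2) give
\begin{equation}\label{eq: relations}
aF_n^{0\ep}=\pm F_{n+1}^{0\ep},\qquad bF_n^{1\ep}=\pm F_{n+1}^{1,\ep+1},\qquad G_{n+1}^{\ep+1,1}b=\pm G_n^{\ep1},\qquad ab=\pm ba\ \text{ on }V_n^\ep.
\end{equation}

\begin{lemma}[{Bhat \cite[Theorems 1.1 and 5.1]{Bhat}}]\label{lem: Bhat}
For $L=U$ and every $n$ there is an exact triangle
\[
\ish(X(r),\wK_r,\omega)\xrightarrow{\ f\ }V_n^0\xrightarrow{\ \psi\ }V_{n+2}^0\longrightarrow\ish(X(r),\wK_r,\omega).
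\]
The map $f$ is induced by $W(r,t_n)$ with singular surface $C_r\sqcup(U\times I)$ and bundle set $\omega\times I$, and $\psi=\pm a^2\pm b^2$ for some choice of signs.
\end{lemma}

We explain the form of $\psi$; see also \cite[\S2.3]{BLY}. Let $S$ be the $(-2)$-sphere in $W(t_n,t_{n+1})\cup W(t_{n+1},t_{n+2})$. In \cite[\S7.2]{Bhat}, $\psi$ is the difference of two maps $f_0^\pm$. These count instantons on the cobordism with $S$ collapsed to a cone point, with central holonomy $\pm1$ on the link $\R P^3$.

The maps $a^2$ and $b^2$ come from the uncollapsed cobordism with bundle sets $\omega\times I$ and $(\omega\times I)\cup S$. Stretch the neck along $\R P^3$. Both flat $SU(2)$ connections on $\R P^3$ are central, and the neighborhood of $S$ is simply connected and negative definite. So only the flat connection on this neighborhood contributes to zero-dimensional moduli spaces, and it is unobstructed. Its holonomy around a meridian of $S$ is $+1$ for the first bundle set and $-1$ for the second. Thus $a^2$ and $b^2$ agree with $f_0^+$ and $f_0^-$ up to sign. The signs will play no role.

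Finally, we compare Bhat's triangle with Floer's triangle for the reduced theory. Over $\C$, the same two triangles appear in the octahedral diagram of Bhat--Li--Ye \cite[\S2.1]{BLY}. We need only a rank inequality, which holds over every field.

\begin{lemma}\label{lem: compare}
If $\Delta(u,v)=1$, then
\[
d^0(2u+v)-s(u)\ \le\ h(u+v)-h(u)\ \le\ d^0(v).
\]
\end{lemma}

\begin{proof}
Reversing the orientation of $X$ changes the sign of $u\cdot v$ and preserves all dimensions. So we may assume $(-u)\cdot v=1$. Let $L$ be a curve of slope $v$ on a torus close and parallel to $\partial X$. It is isotopic to the dual knot in $X(u)$ and in $X(u+v)$, and it is an unknot in $X(v)$. By Lemma \ref{lem: Floer} and (F3), there is an exact triangle
\[
\ina(X(u),\wK_u,\omega)\xrightarrow{\ \alpha\ }\ish(X(v),\omega)\longrightarrow\ina(X(u+v),\wK_{u+v},\omega)\longrightarrow\ina(X(u),\wK_u,\omega),
\]
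where $\alpha$ is induced by $(W(-u,v),L\times I,\omega\times I)$. This gives the second inequality, and also
\[
2\rk\alpha=h(u)+d^0(v)-h(u+v).
\]
Lemma \ref{lem: Bhat} with $r=-u$ and $t_n=v$ gives
\[
2\rk f=s(u)+d^0(v)-d^0(2u+v).
\]
It therefore suffices to show that $\alpha$ factors through $f$.

The curve $L$ bounds a disk $E\subset X(v)$, namely an extended meridian disk of the filling torus. Since $L$ is the framed push-off of $\wK_u$, capping $L\times I$ with $E$ gives a parallel copy of the core disk of the handle. Choose a small disk $E_0\subset E\cap X$ meeting $L$ in an arc around the basepoint, and put $U=\partial E_0$. At the outgoing end, shrink $L$ across $E\setminus E_0$ onto $U$. The resulting surface has a saddle along the interior arc of $\partial E_0$.

As $E_0\times I$ lies in the product region $X\times I$, we can slide this saddle down to the incoming end. The surface then consists of a pair of pants in $X(u)\times I$ from $L$ to $L\sqcup U$, followed by the disjoint union of $U\times I$ and a parallel copy of the core disk. The earring follows the basepoint throughout. The second piece induces $f$, as required.
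\end{proof}

\section{Dimension formula}\label{sec: formula}

Throughout this section $L=U$. We first study the neighbors of one slope, then compare different slopes, and finally return to the dual knots.

The following algebraic lemma is a form of the splitting of coherent sheaves on $\mathbb{P}^1$ into line bundles and a torsion sheaf, whose length is the number $\ell$ below. We give a direct proof.

\begin{lemma}\label{lem: module}
Suppose $\cV=\bigoplus_{n\in\Z}\cV_n$ is a graded $\bK[a,b]$-module, where $a,b$ have degree one and each $\cV_n$ is finite dimensional. Suppose that
\begin{equation}\label{eq: hypothesis}
b(\ker a)=\ker a,\qquad\text{and}\qquad bx\in a\cV\ \Longrightarrow\ x\in a\cV.
\end{equation}
Then there are nonnegative integers $\ell$, $k_n$, $c_n$, and $\kappa(z)$ for each nonzero linear form $z$, with the following properties.
\begin{enumerate}
\item The map $z\colon\cV_n\to\cV_{n+1}$ has kernel of dimension $k_n+\kappa(z)$ and cokernel of dimension $c_{n+1}+\kappa(z)$. Moreover, $k_n=0$ for $n\gg0$ and $c_n=0$ for $n\ll0$.
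\item $\dim\cV_n=\ell+\sum_{j\ge n}k_j+\sum_{j\le n}c_j$.
\item There is $n_0$ such that, for $n\ge n_0$, the kernels in $\cV_n$ of any pairwise coprime nonzero homogeneous polynomials form a direct sum of dimension at most $\ell$.
\end{enumerate}
\end{lemma}

\begin{proof}
Condition \eqref{eq: hypothesis} is equivalent to exactness in the middle of the Koszul complex
\[
\cV_{n-1}\xrightarrow{\,x\mapsto(bx,-ax)\,}\cV_n\oplus\cV_n\xrightarrow{\,(x,y)\mapsto ax+by\,}\cV_{n+1}
\]
for all $n$. Hence it holds with $(a,b)$ replaced by any independent linear forms $(z,w)$. It also holds for the graded dual of $\cV$.

Since $w$ maps $\ker z$ onto itself, we have
\[
\dim(\ker z)_n-\dim(\ker z)_{n+1}=\dim(\ker a\cap\ker b)_n.
\]
So $\ker a\cap\ker b$ vanishes in all degrees $n\ge n_0$ for some $n_0$. Also $\dim(\ker z)_n=k_n+\kappa(z)$, where $k_n=\sum_{j\ge n}\dim(\ker a\cap\ker b)_j$ and $\kappa(z)$ is the eventual dimension of $\ker z$.

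Two coprime homogeneous polynomials generate an ideal containing a power of $(a,b)$. They therefore have no common kernel in degrees at least $n_0$. Applying this to $g_i$ and $\prod_{j\ne i}g_j$ shows that the kernels of pairwise coprime $g_i$ form a direct sum. In particular, $\kappa(z)=0$ for all but finitely many $z$ up to scale.

The same argument for the dual module shows that the cokernel in (1) has dimension $c_{n+1}+\kappa'(z)$. Here $c_n=0$ for $n\ll0$, and $\kappa'(z)=0$ for all but finitely many $z$ up to scale. The index of $z\colon\cV_n\to\cV_{n+1}$ does not depend on $z$, and $\bK$ is infinite, so $\kappa'=\kappa$. This proves (1).

Fix $z$ with $\kappa(z)=0$, and consider the graded submodule $J=\bigcap_jz^j\cV$. As $z$ is onto in very negative degrees, $J_n=\cV_n$ for $n\ll0$, and $zJ=J$. If $w$ is independent of $z$, then $\ker z=w^j(\ker z)$ for all $j$, so $\ker z\subset J$. It follows that $z$ is injective on $\cV/J$ and has the same cokernel there as on $\cV$. Hence
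\[
\dim(\cV/J)_n=\sum_{j\le n}c_j,\qquad\dim J_n=\dim J_{n+1}+k_n.
\]
This proves (2), with $\ell=\dim J_n$ for $n\ge n_0$.

It remains to show that the kernels in (3) lie in $J$. Homogeneous polynomials are products of linear forms, so it is enough to show that every $w$ independent of $z$ is injective on $\cV/J$. Suppose $x\notin J$ is homogeneous and $wx\in J$. Write $x=z^jx'$ with $x'\notin z\cV$. Since $z$ is injective on $\cV/J$, we get $wx'\in J\subset z\cV$. This contradicts \eqref{eq: hypothesis} for the pair $(z,w)$.
\end{proof}

For a slope $r$, put $\cV_n=V_n^0\oplus V_n^1$, so that $\dim\cV_n=D(t_n)$. Starting at $n=0$ and proceeding in both directions, change the signs of the components of $a$ so that $ab=ba$ in \eqref{eq: relations}. Each relation involves one new component of $a$, so this is possible. The first triangle in \eqref{eq: fan} identifies $\ker a$ with the images of the maps $F_n^{1\ep}$, and $\im a$ with the kernels of the maps $G_n^{\ep1}$. The second and third relations in \eqref{eq: relations} then give \eqref{eq: hypothesis}. Thus Lemma \ref{lem: module} applies, and we write $\ell(r)$ for its integer $\ell$.

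Counting dimensions in \eqref{eq: fan} shows that $N(r)=k_n+c_{n+1}$ is independent of $n$, and that
\begin{equation}\label{eq: kappa}
2d^1(r)=N(r)+2\kappa(a),\qquad 2d^0(r)=N(r)+2\kappa(b).
\end{equation}
By Lemma \ref{lem: module}(3), we obtain
\begin{equation}\label{eq: excess}
0\le D(r)-N(r)=\kappa(a)+\kappa(b)\le\ell(r).
\end{equation}

\begin{lemma}\label{lem: asymptotic}
Suppose $\Delta(r,v)=1$. The quantity $D(v+jr)-jN(r)$ is constant for $j\gg0$. Its eventual value $\partial_r(v)$ satisfies
\[
\partial_r(v+r)=\partial_r(v)+N(r),\qquad\partial_r(v)+\partial_r(-v)=2\ell(r).
\]
\end{lemma}

\begin{proof}
We may take $v=\pm t$, since another choice of $t$ only shifts the grading. The difference $D(t_{n+1})-D(t_n)=c_{n+1}-k_n$ equals $N(r)$ for $n\gg0$ and $-N(r)$ for $n\ll0$. This gives the first assertion and the first identity. For large $n$, Lemma \ref{lem: module}(2) gives
\begin{equation}\label{eq: bend D}
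D(t_n)+D(t_{-n})=2\ell(r)+\sum_{j=-n}^{n-1}(k_j+c_{j+1})=2\ell(r)+2nN(r).
\end{equation}
As $t_{-n}=t+nr$ and $-t_n=-t+nr$, this is the second identity.
\end{proof}

In particular, $N(r)$ and $\ell(r)$ depend only on the slope $r$. Floer's triangle implies $D(u+v)\le D(u)+D(v)$ when $\Delta(u,v)=1$. The vanishing in Lemma \ref{lem: spheres}(3) improves this as follows.

\begin{proposition}\label{prop: subadditive}
If $\Delta(u,v)=1$, then $D(u+v)\le N(u)+N(v)$.
\end{proposition}

\begin{proof}
After exchanging $u$ and $v$ if necessary, write $(u,v)=(y,-x)$ with $x\cdot y=1$. For any pair with intersection number one, let $\rho(x,y)=\sum_{\ep,\ep'}\rk\phi^{\ep\ep'}(x,y)$. Adding the dimension counts for the four triangles of Lemma \ref{lem: Floer} gives
\begin{equation}\label{eq: rho}
D(y-x)=D(x)+D(y)-\rho(x,y).
\end{equation}
By \eqref{eq: fan}, $\rho(r,t_n)$ is the sum of the dimensions of the kernels of $a$ and $b$ in $\cV_n$. Likewise $\rho(t_n,-r)$ is the sum of the dimensions of their cokernels in $\cV_n$. Both are at least $\kappa(a)+\kappa(b)=D(r)-N(r)$. Taking $r=x$ and $r=-y$, we get
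\begin{equation}\label{eq: rho bounds}
\rho(x,y-x)\ge D(x)-N(x),\qquad\rho(x-2y,y)\ge D(y)-N(y).
\end{equation}

Fix $\ep,\ep'$, put $\ep''=\ep+\ep'$, and consider
\[
A=\phi^{\ep'\ep''}(y,y-x),\qquad B=\phi^{\ep\ep'}(x,y),\qquad B'=\phi^{\ep\ep'}(x-2y,y).
\]
Lemma \ref{lem: spheres}(1) gives $AB=\pm\phi^{\ep\ep''}(x,y-x)$. Two more applications give
\[
B'=\pm\phi^{\ep''\ep'}(x-y,y)\,\phi^{\ep\ep''}(x-2y,x-y),\qquad\phi^{\ep''\ep'}(x-y,y)=\pm B\,\phi^{\ep''\ep}(x-y,x),
\]
so $\im B'\subset\im B$. Since $(x-2y)+(y-x)=-y$, Lemma \ref{lem: spheres}(3) gives $AB'=0$. Therefore
\[
\rk B=\rk AB+\dim(\im B\cap\ker A)\ge\rk AB+\rk B'.
\]
Summing over $\ep,\ep'$ yields $\rho(x,y)\ge\rho(x,y-x)+\rho(x-2y,y)$. Now combine \eqref{eq: rho} and \eqref{eq: rho bounds}.
\end{proof}

\begin{proposition}\label{prop: norm}
The function $\ell$ has finite support, and $N(r)=\sum_\sigma\ell(\sigma)\Delta(r,\sigma)$ for every slope $r$.
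\end{proposition}

\begin{proof}
For a basis $\{u,v\}$ of $H_1(\partial X;\Z)$, put
\[
\eta(u,v)=N(u)+N(v)-N(u+v).
\]
This is a nonnegative integer by Proposition \ref{prop: subadditive} and \eqref{eq: excess}. For $j\gg0$, Lemma \ref{lem: asymptotic} and Proposition \ref{prop: subadditive} give
\[
N(u)+D(v+ju)=D(v+(j+1)u)\le N(u)+N(v+ju).
\]
Since $N\le D$, we conclude that
\begin{equation}\label{eq: eventually}
N(v+ju)=D(v+ju)=\partial_u(v)+jN(u)\quad\text{and}\quad\eta(u,v+ju)=0\qquad\text{for }j\gg0.
\end{equation}
Telescoping then gives $N(v)-\partial_u(v)=\sum_{j\ge0}\eta(u,v+ju)$.

Let $w=u+v$. By Lemma \ref{lem: asymptotic},
\[
\partial_w(u)+\partial_w(v)=\partial_w(u)+\partial_w(-u)+N(w)=2\ell(w)+N(w).
\]
Applying the telescoping identity to the pairs $(w,u)$ and $(w,v)$, we obtain
\begin{equation}\label{eq: recursion}
\eta(u,v)=2\ell(w)+\sum_{j\ge0}\eta(w,u+jw)+\sum_{j\ge0}\eta(w,v+jw).
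\end{equation}

Regard a basis $\{u,v\}$ as the cone that it spans, and call $\{u,w\}$ and $\{w,v\}$ its children. Every primitive vector in the interior of the cone is the sum of the two generators of the cone itself or of one of its descendants. By \eqref{eq: recursion}, $\eta$ does not increase on passing to a child. If $\eta(u,v)=0$, then \eqref{eq: recursion} and induction show that $N$ is linear on the cone and that $\ell$ vanishes in its interior.

We claim that only finitely many descendants of a given cone have $\eta>0$. Otherwise, K\"onig's lemma gives an infinite chain of successive children with $\eta>0$. After discarding finitely many terms, $\eta$ is a constant $c>0$ along the chain. By \eqref{eq: eventually}, the chain is not of the form $\{u,v+ju\}$, $j\ge0$. So it contains three consecutive cones of the form
\[
\{u,v\},\qquad\{u,w\},\qquad\{u+w,w\},\qquad\text{where }w=u+v.
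\]
The last two both occur in the first sum in \eqref{eq: recursion}. Hence $c\ge2c$, a contradiction.

Apply the claim to the four quadrants of a basis. It follows that $\ell$ has finite support. It also follows that $N$ extends to an even continuous function on $H_1(\partial X;\R)$ that is linear on each cone of a finite rational subdivision.

For such a function $P$, define its bend at a primitive vector $r$ to be
\[
P(v+jr)+P(-v+jr)-2jP(r),\qquad\text{where }\Delta(r,v)=1\text{ and }j\gg0.
\]
The bend vanishes exactly when $P$ is linear near $r$. By \eqref{eq: eventually} and Lemma \ref{lem: asymptotic}, the bend of $N$ at $r$ is $2\ell(r)$. The bend of $\Delta(\cdot,\sigma)$ is $2$ at $\pm\sigma$ and $0$ elsewhere. Therefore $N-\sum_\sigma\ell(\sigma)\Delta(\cdot,\sigma)$ is linear. Being even, it is zero.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm: main}]
Set $m=\ell/2$, so that $\|r\|=N(r)/2$. Fix a slope $r$. By Proposition \ref{prop: norm}, $\ell(t_n)=0$ for $|n|\gg0$. For such $n$, \eqref{eq: kappa} and \eqref{eq: excess} give
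\begin{equation}\label{eq: half}
d^0(t_n)=d^1(t_n)=D(t_n)/2.
\end{equation}

We first check that $m(r)$ is an integer. By \eqref{eq: bend D}, for large $n$ we have
\[
\ell(r)=d^0(t_n)+d^0(t_{-n})-nN(r).
\]
The number $N(r)$ is even by \eqref{eq: kappa}. The first triangle in \eqref{eq: fan} shows that $d^0(t_{j+1})\equiv d^0(t_j)+d^1(r)$ mod $2$ for all $j$, so $d^0(t_n)\equiv d^0(t_{-n})$ mod $2$. Thus $\ell(r)$ is even.

Now let $n$ be large. By \eqref{eq: half},
\[
\dim V_{n+1}^{\ep'}-\dim V_n^\ep=\|r\|\qquad\text{and}\qquad\dim V^0_{n+2}-\dim V^0_n=2\|r\|.
\]
The triangles in \eqref{eq: fan} and Lemma \ref{lem: Bhat} then give the three formulas in (1), with
\[
e_0(r)=\dim\ker(b|_{V_n^0}),\qquad e_1(r)=\dim\ker(a|_{V_n^0}),\qquad e_\sharp(r)=\dim\ker(\psi|_{V_n^0}).
\]
Comparison with \eqref{eq: kappa} shows that $\kappa(b)=2e_0(r)$ and $\kappa(a)=2e_1(r)$.

For this $n$, the map $\psi$ is, up to sign, the restriction of $g=a^2\pm b^2$ to $V_n^0$. In every characteristic, $a$, $b$ and $g$ are pairwise coprime. By Lemma \ref{lem: module}(3), $a$ and $b$ are injective on $\ker\psi$. They map it into $\ker g\cap V_{n+1}^0$ and $\ker g\cap V_{n+1}^1$, respectively. So the kernel of $g$ in $\cV_{n+1}$ has dimension at least $2e_\sharp(r)$. Lemma \ref{lem: module}(3) in degree $n+1$ now gives
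\[
2e_0(r)+2e_1(r)+2e_\sharp(r)\le\ell(r)=2m(r).
\]
This proves (1). Property (1) determines $\|r\|$ for all but finitely many slopes. It therefore determines the seminorm and its bends, so $m$ is unique.

For (2), let $\{u,v\}$ be a basis whose closed cone contains no slope in $\supp m$. The seminorm is linear on this cone, and (1) gives
\[
d^0(2u+v)-s(u)=\|v\|=d^0(v).
\]
By Lemma \ref{lem: compare}, $h(u+v)=h(u)+\|v\|$. By symmetry, $h(u+v)=h(v)+\|u\|$. Hence $h(u)-\|u\|=h(v)-\|v\|$. Every closed arc of slopes with rational endpoints is a finite union of cones spanned by bases, so (2) follows.
\end{proof}

\section{Knots in \texorpdfstring{$S^3$}{the 3-sphere}}\label{sec: S3}

Let $X$ be the exterior of $K\subset S^3$, with meridian $\mu$ and Seifert longitude $\lambda$. The class of $\wK_{p/q}$ generates $H_1(S^3_{p/q}(K);\F_2)$. By (F2) and (F3), the dimensions in Theorem \ref{thm: S3} do not depend on $\omega$, and we take $\omega=\emptyset$. We identify $p\mu+q\lambda$ with $p/q$, and we use \eqref{eq: fan} and \eqref{eq: relations} with $r=-\mu$ and $t_n=n\mu+\lambda$.

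Since $d^0(\mu)=1$, Theorem \ref{thm: main} forces
\[
\sum_\sigma m(\sigma)\Delta(\mu,\sigma)=\|\mu\|=1.
\]
Thus, apart from $\mu$, the support of $m$ is a single integer slope, at which $m=1$. Comparing with Theorem \ref{thm: known}, we see that this slope is $M$, that $m(\mu)=R$, and that
\begin{equation}\label{eq: S3 norm}
\|p\mu+q\lambda\|=|q|R+|p-qM|.
\end{equation}

The remaining ingredient is a parity constraint coming from the $\Z/4$-grading. Gradings were used in a similar spirit in \cite{BS22}. We will apply the constraint both to a split unknot and to a meridian of $K$.

\begin{lemma}\label{lem: parity}
Suppose $L\subset X$ is a based knot that is unknotted in $S^3$. Suppose there are integers $C$ and $n_*$ such that the groups $V_n^\ep$ defined using $L$ satisfy
\[
\dim V_n^\ep=C+|n-n_*|\qquad\text{for all $n$ and $\ep$}.
\]
Then $n_*+\lk(K,L)$ is odd.
\end{lemma}

\begin{proof}
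The groups $V^\delta(\mu)=\ina(S^3,L,\delta K)$ are one dimensional. By \eqref{eq: fan}, $F_n^{\delta\ep}$ is nonzero exactly when $n<n_*$. Put $n=n_*-1$. By \eqref{eq: relations}, $bF_n^{10}=\pm F_{n+1}^{11}=0$. So
\[
0\ne\im F_n^{10}\subset\ker(b|_{V_n^0})=\im F_n^{00},
\]
and these two lines coincide.

Precompose $F_n^{10}$ with the isomorphism $V^0(\mu)\to V^1(\mu)$ induced by a Seifert surface of $K$. The result is the map of the trace $W(-\mu,t_n)$ with bundle set the capped Seifert surface $\Sigma$. The map $F_n^{00}$ comes from the same cobordism with empty bundle set. They are nonzero homogeneous maps from a one-dimensional space with the same image. Hence the indices of the anti-self-duality operators for the two bundles, with the same limits at the ends, agree mod $4$.

We compute the difference of these indices. We have $\Sigma\cdot\Sigma=n$. We may assume that $\Sigma$ misses the earring and its arc, and that it meets $L\times I$ transversely in $k$ points, where $k\equiv\lk(K,L)$ mod $2$. A tubular neighborhood of $\Sigma$ retracts onto a $2$-orbifold with $k$ cone points of order two. Over this neighborhood, the first orbifold $SO(3)$-bundle splits as $\underline{\R}\oplus\mathcal{L}$, where $\mathcal{L}$ is an orbifold line bundle with isotropy $-1$ at each cone point. In particular,
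\[
2c_1(\mathcal{L})[\Sigma]\equiv k\pmod 2.
\]

Tensor $\mathcal{L}$ with the line bundle dual to $\Sigma$, which is trivialized outside the neighborhood. This adds $\Sigma$ to the bundle set. It changes the Chern--Weil integral of $p_1$ by
\[
2c_1(\mathcal{L})[\Sigma]+\Sigma\cdot\Sigma\equiv k+n\pmod2.
\]
The index formula \cite[Lemma 2.11]{KM11} depends on the bundle only through $-2$ times this integral. By excision, the index changes by $2(k+n)$ mod $4$. Any other singular bundle with the same bundle set differs by instantons and monopoles, which change the index by multiples of $4$. We conclude that $k+n$ is even.
\end{proof}

\begin{proposition}\label{prop: integral}
There are integers $R'$ and $\tau$ such that $h(n)=R'+|n-2\tau|$ for all $n\in\Z$.
\end{proposition}

\begin{proof}
Let $L$ be a meridian of $K$. It is isotopic to $\wK_n$ in $S^3_n(K)$, so $\dim V_n^\ep=h(n)$ for both values of $\ep$, by (F3). The second triangle in \eqref{eq: fan} gives
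\[
h(n+1)-h(n)=1-2\rk F_n^{00}\in\{1,-1\}.
\]
If $F_n^{00}=0$, then $F_{n+1}^{00}=0$ by \eqref{eq: relations}. Hence these differences are nondecreasing. Since $h\ge0$, both signs occur, and $h(n)=R'+|n-n_*|$ for some integers $R'$ and $n_*$. As $\lk(K,L)=\pm1$, Lemma \ref{lem: parity} shows that $n_*$ is even.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm: S3}]
For $p/q\ne M$, formula \eqref{eq: unreduced} follows from Theorem \ref{thm: main} and \eqref{eq: S3 norm}. At the slope $M$ we have
\[
s(M)=2R+2e_\sharp(M),\qquad e_0(M)+e_1(M)+e_\sharp(M)\le1.
\]
We consider two cases.

\smallskip
\noindent{\bf Case 1}. $M$ is even. If $e_0(M)=e_1(M)=0$, then $d^\ep(n)=R+|n-M|$ for all $n$ and $\ep$. Lemma \ref{lem: parity} with $L=U$ would then show that $M$ is odd. Hence $e_0(M)+e_1(M)=1$, in agreement with \cite[Theorem 1.1]{LY25}. It follows that $e_\sharp(M)=0$ and $s(M)=2R$.

\smallskip
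\noindent{\bf Case 2}. $M$ is odd. Then $M\ne2\tau$. By Proposition \ref{prop: integral}, we have $h(M\pm1)=h(M)-1$ for one choice of sign. Apply Lemma \ref{lem: compare} to $u=M\mu+\lambda$ and $v=\pm\mu$ with this sign. By \eqref{eq: S3 norm}, $d^0(2u+v)=2R+1$, and so
\[
s(M)\ge d^0(2u+v)+h(u)-h(u+v)=2R+2.
\]
Since $e_\sharp(M)\le1$, equality holds. This completes the proof of \eqref{eq: unreduced}.

\smallskip
By Theorem \ref{thm: main}(2), the difference $h(p/q)-qR-|p-qM|$ is a constant $c_+$ for $p/q>M$ and a constant $c_-$ for $p/q<M$. Evaluating at integers of large absolute value and using Proposition \ref{prop: integral}, we find
\[
c_\pm=R'-R\pm(M-2\tau).
\]
This is \eqref{eq: reduced} for $p/q\ne M$. The case $p/q=M$ is contained in Proposition \ref{prop: integral}. Finally, comparing the two expressions for $h(M\pm1)$ gives $|M\pm1-2\tau|=1\pm(M-2\tau)$. Both right sides are therefore nonnegative, so $|M-2\tau|\le1$.
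\end{proof}

\begin{remark}
We used only that $S^3$ is an integer homology sphere with one-dimensional $\ish$. So Theorem \ref{thm: S3} holds for knots in any integer homology sphere that is an instanton L-space over $\bK$, with $M$ and $R$ defined by \eqref{eq: S3 norm}.
\end{remark}

\section{Instanton L-space slopes}\label{sec: L-spaces}

\begin{proof}[Proof of Corollary \ref{cor: interval}]
Take $\omega=\emptyset$. Since $b_1(X)=1$, there is a nonzero linear function $\theta$ on $H_1(\partial X;\R)$, vanishing on the rational longitude, such that $|H_1(X(r);\Z)|=|\theta(r)|$ for every other slope $r$. The Euler characteristic of $\ish(X(r))$ is $|\theta(r)|$ \cite[Corollary 1.4]{Scaduto}. By Theorem \ref{thm: main}, $\|r\|=d^0(r)\ge|\theta(r)|$ for all but finitely many slopes. By continuity, $\|\cdot\|\ge|\theta|$ everywhere.

Orient $r_1$ and $r_2$ so that $\theta(r_i)>0$. The cone that they span corresponds to the arc missing the rational longitude. By hypothesis, $\|r_i\|\le d^0(r_i)=\theta(r_i)$. Thus the nonnegative, convex, homogeneous function $\|\cdot\|-\theta$ vanishes at $r_1$ and $r_2$, and hence on the whole cone.

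In particular, the seminorm has no bend in the interior of the cone, so $m$ vanishes there. For each slope $r$ in the interior, Theorem \ref{thm: main} gives $d^0(r)=\theta(r)$ and $s(r)=2\theta(r)$. The last assertion follows from the identity $\dim\ish(Y,K;\F_2)=2\dim\ina(Y,K;\F_2)$; see \cite[Lemma 7.7]{KM19} and \cite[\S2]{Ye}.
\end{proof}

\begin{thebibliography}{GME25}

\bibitem[BS21]{BS21} J.~A. Baldwin and S.~Sivek, \emph{Framed instanton homology and concordance}, J. Topol. \textbf{14} (2021).

\bibitem[BS22]{BS22} J.~A. Baldwin and S.~Sivek, \emph{Framed instanton homology and concordance, II}, arXiv:2206.11531.

\bibitem[Bha23]{Bhat} D.~Bhat, \emph{Surgery exact triangles in instanton theory}, arXiv:2311.04242.

\bibitem[BLY25]{BLY} D.~Bhat, Z.~Li, and F.~Ye, \emph{Instanton $2$-torsion and fibered knots}, arXiv:2512.24206.

\bibitem[DK90]{DK} S.~K. Donaldson and P.~B. Kronheimer, \emph{The geometry of four-manifolds}, Oxford University Press, 1990.

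\bibitem[Flo90]{Floer} A.~Floer, \emph{Instanton homology, surgery, and knots}, Geometry of low-dimensional manifolds, 1 (Durham, 1989), Cambridge University Press, 1990.

\bibitem[GLW24]{GLW} S.~Ghosh, Z.~Li, and C.-M.~M. Wong, \emph{On the tau invariants in instanton and monopole Floer theories}, J. Topol. \textbf{17} (2024).

\bibitem[GME25]{GME} S.~Ghosh and M.~Miller Eismeier, \emph{Framed instanton homology and Fr{\o}yshov's $q_3$ invariant}, arXiv:2511.18885.

\bibitem[HRW24]{HRW} J.~Hanselman, J.~Rasmussen, and L.~Watson, \emph{Bordered Floer homology for manifolds with torus boundary via immersed curves}, J. Amer. Math. Soc. \textbf{37} (2024).

\bibitem[KM11]{KM11} P.~B. Kronheimer and T.~S. Mrowka, \emph{Khovanov homology is an unknot-detector}, Publ. Math. Inst. Hautes \'Etudes Sci. \textbf{113} (2011).

\bibitem[KM19]{KM19} P.~B. Kronheimer and T.~S. Mrowka, \emph{Tait colorings, and an instanton homology for webs and foams}, J. Eur. Math. Soc. \textbf{21} (2019).

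\bibitem[LY22]{LY22} Z.~Li and F.~Ye, \emph{Knot surgery formulae for instanton Floer homology I, II}, arXiv:2206.10077 and arXiv:2209.11018.

\bibitem[LY25]{LY25} Z.~Li and F.~Ye, \emph{Instanton dimensions of knot surgeries over arbitrary fields}, arXiv:2511.17877.

\bibitem[RR17]{RR} J.~Rasmussen and S.~D. Rasmussen, \emph{Floer simple manifolds and L-space intervals}, Adv. Math. \textbf{322} (2017).

\bibitem[Sca15]{Scaduto} C.~W. Scaduto, \emph{Instantons and odd Khovanov homology}, J. Topol. \textbf{8} (2015).

\bibitem[Ye25]{Ye} F.~Ye, \emph{Singular instanton homology of dual knots}, arXiv:2511.19883.

\end{thebibliography}

\end{document}
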